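\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\an}{\mathfrak{a}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Lap}{\triangle}
\newcommand{\QME}{\mathsf{QME}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ml}{\mathrm{ml}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\OmR}{\overrightarrow{\Omega}}
\newcommand{\OmA}{\overleftarrow{\Omega}}
\newcommand{\eps}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Pei}[2]{\lfloor #1,#2\rfloor}
\DeclareMathOperator{\supp}{supp}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
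\newtheorem{remark}[definition]{Remark}

\title[BFV corrections as a shift of the interaction]
{Quantum BFV corrections in perturbative algebraic quantum field theory
as a shift of the interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rejzner and Schiavina have determined how a smoothened boundary corrects the
retarded and advanced quantum BV operators of perturbative algebraic quantum
field theory. We give a simpler proof of their theorem. With an odd parameter
$\eps$, the free BV operator defines an automorphism $1+\eps Q_0$ of the
quantum algebra. The modified quantum master equation with current $J$ says
that this automorphism moves the interaction from $V$ to $V-\eps J$, and the
boundary corrections are the resulting variations of the M{\o}ller maps. The
same observation gives the curved $L_\infty$ algebra and the form of the
corrections on causal cylinders. We also give a short derivation of the
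boundary operator of Abelian Yang--Mills theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gauge theory confined to a bounded region is in general invariant only up to
boundary terms, and its quantisation has to account for them. Three lines of
work on the Batalin--Vilkovisky (BV) formalism are relevant here.
\begin{enumerate}
\item In perturbative algebraic quantum field theory (pAQFT), the interacting
BV operator is the free one, $Q_0$, conjugated by a M{\o}ller map. Building on
\cite{BD08,Hol08}, Fredenhagen and Rejzner \cite{FR13} computed it when the
quantum master equation $\QME(V)=0$ holds.
\item In the BV-BFV approach of Cattaneo, Mnev and Reshetikhin \cite{CMR18},
the master equation is corrected by a Batalin--Fradkin--Vilkovisky (BFV)
operator attached to the boundary.
\item Rejzner and Schiavina \cite{RS26} combine the two. They impose
$\QME(V)+J=0$, where the current $J$ is supported in the region in which the
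interaction $V$ is switched off.
\end{enumerate}

The main result of the third work, \cite[Theorem 4.16]{RS26}, computes the
retarded and advanced interacting BV operators. For the retarded one it gives
\begin{equation}\label{e:intro}
Q^R_VF=Q_0F+\{V,F\}-i\hbar\Lap^\ren_VF
+\tfrac{i}{\hbar}\bigl(J\star_VF-J\cdot F\bigr).
\end{equation}
We prove it in full as Theorem~\ref{thm:main}. We also recover the other
theorems announced in the introduction of \cite{RS26}. These concern the
equivalent forms of the modified master equation (Theorem~\ref{thm:mQME}), the
curved $L_\infty$ algebra (Theorem~\ref{thm:curved}), and the Abelian
Yang--Mills example, which we state on solutions of the field equations
(Theorem~\ref{thm:YM}).

\medskip
\noindent\textbf{Proof strategy overview.}
The only earlier proof we know is that of \cite{RS26}. It computes the
renormalised free BV Laplacian on products, deduces a formula for an auxiliary
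BV operator, and compares that operator with $Q^R_V$ by expanding $Q_0$ on the
inverse S-matrix. A separate calculation, in a presentation of the algebra
available only for regular functionals, matches the retarded and advanced star
products (see Propositions 3.19 and 3.37, Theorem 3.40 and Lemma 3.31 there).

We replace the derivation $Q_0$ by the automorphism $\sigma=1+\eps Q_0$, which
sends S-matrices to S-matrices. A M{\o}ller map is generated by a quotient of
two S-matrices, so $\sigma$ acts on it by substitution:
\begin{equation}\label{e:idea}
\sigma R_V(F)=R_{V-\eps J}(F+\eps s_VF),\qquad
s_V=Q_0+\{V,\cdot\}-i\hbar\Lap^\ren_V .
\end{equation}
Formula \eqref{e:intro} is the coefficient of $\eps$. The bulk operator comes
from the change of the argument, and the boundary correction from the change of
the subscript. None of the intermediate results above is needed.

No statement of \cite{RS26} is used. About the anomaly we use only the equation
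that defines it, without which $\Lap_V^\ren$ has no meaning. To make the paper
self-contained, Appendix~\ref{app} proves from the axioms of time ordering that
this equation has a solution.

\medskip
\noindent\textbf{Relation to earlier work.}
The model for \eqref{e:idea} is the known rule that a finite renormalisation
$Z$ acts on interacting fields by $(V,F)\mapsto(Z(V),Z'(V)F)$
\cite{DF04,BDF09}. Describing anomalies by renormalisation maps is the idea
behind the unitary Master Ward Identity \cite{BDFR23}. Fr\"ob \cite{Fro19}
obtained Ward identities for general derivations and found the uncurved
$L_\infty$ algebra; see also \cite{BDFR24}. Lemma~\ref{lem:var} is the usual
formula for a retarded product, and Theorem~\ref{thm:main}(ii) becomes the
Glaser--Lehmann--Zimmermann relation (see \cite{DF04}). Rejzner \cite{Rej15}
used both to compare the BV operator with the BRST charge. What we add is the
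observation that the renormalisation rule, applied to $1+\eps Q_0$, is the
boundary theorem.

\section{Preliminaries and Background}

We recall the framework of \cite{FR13,RS26} and write $\kappa\doteq i/\hbar$.

\subsection{Functionals and products}
We consider functionals of the fields and antifields on a globally hyperbolic
spacetime, with coefficients in $\mathbb C((\hbar))[[\lambda]]$. Let
$\Fcal_\loc\subset\Fcal_\ml\subset\fA$ be the local, multilocal and equicausal
\cite{HRV} ones. The pointwise product is written $F\cdot G$ or $FG$, and the
antibracket $\{F,G\}$. The free quantum theory provides:
\begin{itemize}
\item an associative star product $\star$ on $\fA$, with unit $1$;
\item the free BV operator $Q_0$, a degree $1$ derivation of $\star$ with
$Q_0^2=0$;
\item a linear, degree $0$ time ordering map $\TT\colon\Fcal_\ml\to\fA$ with
$\TT1=1$. It is the identity modulo $\hbar$, hence injective.
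\end{itemize}

We adjoin graded commuting parameters of square zero when needed, and extend
all maps by the Koszul sign rule. An \emph{interaction} is a degree $0$ local
functional in the ideal generated by $\lambda$ and these parameters. The letter
$V$ denotes a fixed interaction that contains no auxiliary parameters.

\subsection{The formal S-matrix, M{\o}ller maps and the anomaly}
The S-matrix of an interaction $W$ is $S(W)\doteq\TT e^{\kappa W}$. It is
$\star$-invertible, and it determines $W$ because $\TT$ is injective. The
retarded and advanced M{\o}ller maps are
\[
R_W(F)\doteq S(W)^{-1}\star\TT(e^{\kappa W}F),\qquad
A_W(F)\doteq\TT(e^{\kappa W}F)\star S(W)^{-1}.
\]
For local $F$ and a parameter $t$ of degree $-|F|$, this amounts to
\begin{equation}\label{e:quot}
\begin{aligned}
1+\kappa tR_W(F)&=S(W)^{-1}\star S(W+tF),\\
1+\kappa tA_W(F)&=S(W+tF)\star S(W)^{-1}.
\end{aligned}
\end{equation}

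\begin{definition}\label{def:anomaly}
We denote by $\QME$ the formal power series on $\Fcal_\loc$, with values in
$\Fcal_\loc$, such that for every interaction $W$
\begin{equation}\label{e:QME}
Q_0S(W)=\kappa\,\TT\bigl(e^{\kappa W}\QME(W)\bigr).
\end{equation}
The anomaly $\an$ and the renormalised BV Laplacian are defined by
\[
\QME(W)=Q_0W+\tfrac12\{W,W\}-i\hbar\,\an(W),\qquad\Lap_V^\ren\doteq\an'(V).
\]
We write $s_V\doteq\QME'(V)=Q_0+\{V,\cdot\}-i\hbar\Lap_V^\ren$.
\end{definition}

The series is unique since $\TT$ is injective. Its existence is due to
\cite{BD08,Hol08} and is reproved in Appendix~\ref{app}.

\begin{remark}\label{rmk:reg}
Sections \ref{sec:BV} and \ref{sec:BFV} hold word for word with regular
functionals in place of local, multilocal and equicausal ones. In that case
$\an$ is the bare BV Laplacian $\Lap$ \cite{FR13}.
\end{remark}

\section{BV formalism in pAQFT}\label{sec:BV}

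\subsection{Interacting quantum BV operators}
For local $V$ the M{\o}ller maps need not be onto $\fA$, so we first say what
their inverses mean. Let $\Fcal_V$ be a copy of the vector space $\fA$, and
regard $\Fcal_\ml$ as a subspace of it through the injection
$F\mapsto\TT(e^{\kappa V}F)$. Then $R_V$ and $A_V$ extend to bijections
$\Fcal_V\to\fA$, namely left and right multiplication by $S(V)^{-1}$. They
differ by an inner automorphism of $\fA$, so they pull $\star$ back to the same
product.

\begin{definition}
The interacting star product $\star_V$ on $\Fcal_V$ is this common pullback.
The retarded and advanced quantum BV operators on $\Fcal_V$ are
\[
Q^R_V\doteq R_V^{-1}Q_0R_V,\qquad Q^A_V\doteq A_V^{-1}Q_0A_V .
\]
\end{definition}

For regular functionals these are the usual definitions \cite{FR13,HR20}. For
local ones, an identity in $\Fcal_V$ is equivalent to its image under $R_V$,
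which is how such identities are read in \cite[Remarks 3.32 and 4.17]{RS26}.

\subsection{The free BV operator as an automorphism}
Let $\eps$ be a parameter of degree $-1$. Since $\eps Q_0$ is an even
derivation and $\eps^2=0$, the map
\[
\sigma\equiv\sigma_\eps\doteq1+\eps Q_0
\]
is an automorphism of $(\fA[\eps],\star)$. Equation \eqref{e:QME} says exactly
that
\begin{equation}\label{e:shift}
\sigma S(W)=S\bigl(W+\eps\,\QME(W)\bigr).
\end{equation}

\begin{proposition}\label{prop:cov}
Let $F\in\Fcal_\loc$, and put $\tilde V=V+\eps\,\QME(V)$ and
$\tilde F=F+\eps s_VF$. Then
\[
\sigma R_V(F)=R_{\tilde V}(\tilde F),\qquad
\sigma A_V(F)=A_{\tilde V}(\tilde F).
\]
\end{proposition}

\begin{proof}
We have $\QME(V+tF)=\QME(V)+s_V(tF)$, and the even operator $\eps s_V$ commutes
with $t$. So \eqref{e:shift} gives
\begin{equation}\label{e:shiftF}
\sigma S(V)=S(\tilde V),\qquad\sigma S(V+tF)=S(\tilde V+t\tilde F).
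\end{equation}
Now apply the automorphism $\sigma$ to \eqref{e:quot} with $W=V$.
\end{proof}

\section{BV-BFV in pAQFT}\label{sec:BFV}

In the application, $V=L[f]-L_0[f]$ is the interacting part of a Lagrangian
$L$ with cutoff $f$. The smoothened boundary is the region where $f$ varies,
and $J=J[d\eta(f)]$ is a current smeared over it. In this section $J$ may be
any local functional of degree $1$.

\subsection{Modified Quantum Master Equation}

\begin{definition}[\cite{RS26}]
The interaction $V$ satisfies the modified quantum master equation (mQME) with
current $J$ if
\begin{equation}\label{e:mQME}
Q_0S(V)+\kappa\,\TT(e^{\kappa V}J)=0.
\end{equation}
The retarded and advanced quantum BFV corrections are\footnote{The Koszul sign
$(-1)^{|F|}$ is not displayed in \cite{RS26}. All our commutators are graded.}
\[
\OmR_JF\doteq J\star_VF-J\cdot F,\qquad
\OmA_JF\doteq(-1)^{|F|}F\star_VJ-J\cdot F .
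\]
\end{definition}

\begin{theorem}[cf.\ {\cite[Theorem 4.14]{RS26}}]\label{thm:mQME}
The mQME is equivalent to $\QME(V)=-J$, and also to each of
\[
Q_0S(V)+\kappa\,S(V)\star R_V(J)=0,\qquad
Q_0S(V)+\kappa\,A_V(J)\star S(V)=0 .
\]
\end{theorem}

\begin{proof}
These two left-hand sides and that of \eqref{e:mQME} all equal
$\kappa\TT\bigl(e^{\kappa V}(\QME(V)+J)\bigr)$, and $\TT$ is injective.
\end{proof}

Whether or not the mQME holds, the BFV corrections are the variations of the
M{\o}ller maps with the interaction.

\begin{lemma}\label{lem:var}
On $\Fcal_\ml$ we have
\[
R_{V-\eps J}=R_V\circ(1+\kappa\eps\,\OmR_J),\qquad
A_{V-\eps J}=A_V\circ(1+\kappa\eps\,\OmA_J).
\]
\end{lemma}

\begin{proof}
Since $S(V-\eps J)=S(V)\star R_V(1-\kappa\eps J)$, and the last factor has
inverse $R_V(1+\kappa\eps J)$,
\[
R_{V-\eps J}(F)=R_V(1+\kappa\eps J)\star R_V(F-\kappa\eps JF)
=R_V(F+\kappa\eps\,\OmR_JF).
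\]
For $A$ the two factors appear in the opposite order, and moving $\eps$ past
$F$ gives the sign $(-1)^{|F|}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.16]{RS26}}]\label{thm:main}
Let $V$ satisfy the mQME with current $J$, and let $F\in\Fcal_\loc$.
\begin{enumerate}[label=(\roman*)]
\item The retarded and advanced quantum BV operators are given by
\begin{align*}
Q^R_VF&=\bigl(Q_0+\{V,\cdot\}-i\hbar\Lap_V^\ren+\tfrac i\hbar\OmR_J\bigr)F,\\
Q^A_VF&=\bigl(Q_0+\{V,\cdot\}-i\hbar\Lap_V^\ren+\tfrac i\hbar\OmA_J\bigr)F.
\end{align*}
\item Both square to zero, and $Q^R_VF-Q^A_VF=\frac i\hbar[J,F]_{\star_V}$.
\item With $\widehat Q_VF\doteq e^{-\kappa V}\TT^{-1}Q_0\TT(e^{\kappa V}F)$,
\[
Q^R_VF=\widehat Q_VF+\tfrac i\hbar J\star_VF,\qquad
Q^A_VF=\widehat Q_VF+\tfrac i\hbar(-1)^{|F|}F\star_VJ .
\]
\item Suppose that $V=L-L_0$ is regular, or just that $\an(V)=\Lap V$, and that
\[
\tfrac12\{L_0,L_0\}-i\hbar\Lap L_0+J_0^\std=0,\qquad
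\tfrac12\{L,L\}-i\hbar\Lap L+J^\std=0,
\]
with Lagrangians evaluated on $f$ and currents on $f\,df$. Then $J$ is the
adjusted interacting Noether current
\[
J_V^\std\doteq J^\std-J_0^\std-\bigl(Q_0V-\{L_0,V\}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The mQME says that $\tilde V=V-\eps J$. By Proposition~\ref{prop:cov} and
Lemma~\ref{lem:var},
\[
F+\eps\,Q^R_VF=R_V^{-1}\sigma R_V(F)
=R_V^{-1}R_{V-\eps J}(F+\eps s_VF)
=F+\eps\bigl(s_V+\kappa\OmR_J\bigr)F .
\]
The same line holds with $A$ and $\OmA_J$. This proves (i).

For (ii), both operators are conjugate to $Q_0$, and
$\OmR_J-\OmA_J=[J,\cdot]_{\star_V}$. The coefficient of $t\eps$ in
\eqref{e:shiftF} is $\widehat Q_VF=s_VF-\kappa JF$, so (iii) restates (i).
Finally, the difference of the two equations in (iv) is $\QME(V)+J_V^\std=0$.
\end{proof}

\subsection{The curved \texorpdfstring{$L_\infty$}{L-infinity} algebra}

\begin{theorem}[cf.\ {\cite[Theorem 4.20]{RS26}}]\label{thm:curved}
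Let $V$ satisfy the mQME with current $J$. The graded symmetric, degree $1$
brackets
\[
[G_1,\dots,G_n]\doteq
\bigl\langle\QME^{(n)}(V),G_1\otimes\dots\otimes G_n\bigr\rangle,\qquad n\ge0,
\]
make $\Fcal_\loc$ a curved $L_\infty$ algebra with curvature
$-J$.\footnote{At this point \cite{RS26} writes the mQME as $\QME(V)=J$, so the
curvature appears there as $J$.}
\end{theorem}

\begin{proof}
Take a second parameter $\eps'$ of degree $-1$. As $Q_0^2=0$, we have
$\sigma_\eps\sigma_{\eps'}=\sigma_{\eps+\eps'}$. Apply both sides to $S(W)$. By
\eqref{e:shift} and the injectivity of $S$,
\[
\eps\,\QME\bigl(W+\eps'\QME(W)\bigr)=\eps\,\QME(W),
\]
that is, $\langle\QME'(W),\QME(W)\rangle=0$. Put $W=V+\sum_{j=1}^nt_jG_j$. The
coefficient of $t_1\cdots t_n$ is
\[
\sum_{I\sqcup I'=\{1,\dots,n\}}\pm\bigl[[G_I],G_{I'}\bigr]=0,
\]
with Koszul signs and with $I=\varnothing$ allowed. These are the curved
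$L_\infty$ relations. The bracket with no arguments is $\QME(V)=-J$.
\end{proof}

\section{BV-BFV on causal cylinders}

\subsection{The corrections as commutators}
Write $X\succ Y$ if $\supp X$ does not meet the causal past of $\supp Y$. Time
ordering satisfies the causal factorisation axiom \cite{EG73,BDF09}: for
interactions $W,X,Y$ with $X\succ Y$,
\begin{equation}\label{e:causal}
S(X+W+Y)=S(X+W)\star S(W)^{-1}\star S(W+Y).
\end{equation}
On a slab between two Cauchy surfaces, the current has a future part and a past
part, and bulk observables lie between them.

\begin{corollary}[cf.\ {\cite[Lemma 5.1]{RS26}}]
Let $F$ and $J^\pm$ be local, with $J=J^++J^-$ and $J^+\succ F\succ J^-$. Then
\[
\OmR_JF=[J^-,F]_{\star_V},\qquad\OmA_JF=-[J^+,F]_{\star_V}.
\]
\end{corollary}

\begin{proof}
By \eqref{e:quot} and \eqref{e:causal}, $R_{V-\eps J^+}(F)=R_V(F)$ and
$A_{V-\eps J^-}(F)=A_V(F)$. Hence $\OmR_{J^+}F=0=\OmA_{J^-}F$ by
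Lemma~\ref{lem:var}. Now use
$\OmR_{J^\pm}-\OmA_{J^\pm}=[J^\pm,\cdot]_{\star_V}$.
\end{proof}

\subsection{Example of Abelian Yang--Mills theory}
On Minkowski spacetime take the fields $\ph=(A,b,c,\bar c)$, with ghosts
commuting with coordinate differentials, and set
\begin{gather*}
\mathbf L_0=\tfrac12dA\wedge{*dA}-db\wedge{*A}+d\bar c\wedge{*dc}
+\tfrac12b\,{*b},\\
J[d\eta]=\int(dc\wedge{*dA}+b\,{*dc})\wedge d\eta .
\end{gather*}
The BRST derivation is $\gamma A=dc$, $\gamma\bar c=b$, $\gamma b=\gamma c=0$,
and $V$ couples $\gamma\ph$ linearly to the antifields. Let $D$ be the
Euler--Lagrange operator of $\mathbf L_0$. Its Green operators $\Delta^{R/A}$
invert it on sections with past/future compact support \cite{Bar15}. With
$\Delta=\Delta^R-\Delta^A$, the Peierls bracket is
$\Pei FG=\langle F',\Delta G'\rangle$, and
$[F,G]_\star=i\hbar\Pei FG+O(\hbar^2)$.

\begin{theorem}[cf.\ {\cite[Theorem 5.8]{RS26}}]\label{thm:YM}
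Let $\eta$ be smooth, equal to $0$ before some Cauchy surface and to $1$ after
another.\footnote{At this order in $\hbar$ only the gradient of $J[d\eta]$
enters, and only on the compact part of $\supp d\eta$ causally related to
$\supp F$. So $d\eta$ may be cut off away from that set.} For
$F\in\Fcal_\ml$, on solutions of $D\ph=0$ and at vanishing antifields,
\[
\lim_{\hbar\to0}\tfrac1\hbar R_V\bigl([J[d\eta],F]_{\star_V}\bigr)=i\gamma F .
\]
\end{theorem}

\begin{proof}
Antifields are never contracted and $V$ vanishes with them, so the left-hand
side is $i\Pei{J[d\eta]}{F}$. Put $u=\eps\gamma\ph$. For a test function
$\chi$, varying $\mathbf L_0$ by $\chi u$ gives Noether's identity
\[
\langle D\ph,\chi u\rangle
=\eps\int d\chi\wedge(dc\wedge{*dA}+b\,{*dc})=-\eps J[d\chi].
\]
So at a solution the gradient of $\eps J[d\chi]$ is $-D(\chi u)$. This
statement is local in $\chi$, and hence holds for every smooth $\chi$. Taking
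$\chi=1$ gives $Du=0$. Therefore
\[
\Delta D(\eta u)=\Delta^RD(\eta u)-\Delta^AD\bigl((\eta-1)u\bigr)
=\eta u-(\eta-1)u=u,
\]
and $\Pei{\eps J[d\eta]}{F}=-\Pei{F}{\eps J[d\eta]}=\langle F',u\rangle
=\eps\gamma F$.
\end{proof}

The answer does not depend on $\eta$, so it is unchanged as $d\eta$
concentrates on a Cauchy surface $\Sigma$. Put $A_0=(*A)|_\Sigma$ and
$J_c=(*dc)|_\Sigma$. On functions of the Cauchy data
$A|_\Sigma,A_0,c|_\Sigma,\bar c|_\Sigma$, the chain rule gives
\[
i\hbar\gamma=i\hbar\int_\Sigma\Bigl(dc\,\frac{\delta}{\delta A}
+J_c\,\frac{\delta}{\delta A_0}+b\,\frac{\delta}{\delta\bar c}\Bigr).
\]
This is the operator that \cite{RS26} obtains from the components of the
propagator and identifies, up to sign, with the quantised BFV action.

\appendix
\section{More on the anomaly}\label{app}

We show that the series in Definition~\ref{def:anomaly} exists. The argument is
Stora's comparison of two time orderings \cite{PS16,DF04}, applied to $\TT$ and
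$\sigma\TT\sigma^{-1}$; compare \cite{BD08,Hol08,Fro19}. As in those three
works, functionals are polynomial here. They also show that $\an$ has no
negative powers of $\hbar$, which we have not needed.

Let $\Phi$ stand for the fields and antifields together, and let
$\partial_\psi$ be the derivative along a compactly supported configuration
$\psi$. We use the following standard properties of time ordering
\cite{BF00,HW02,BDF09}:
\begin{enumerate}[label=(T\arabic*)]
\item $\TT$ restricts to a bijection of $\Fcal_\loc$;
\item $S(X+Y)=S(X)\star S(Y)$ if $X\succ Y$;
\item $\TT$ commutes with every $\partial_\psi$;
\item the gradient of $\TT F$ at each $\Phi$ is a smooth
section.\footnote{This is contained in the microlocal spectrum condition, which
excludes covectors $(k,0,\dots,0)$ from the wavefront sets of time-ordered
distributions.}
\end{enumerate}

\begin{lemma}\label{lem:local}
A compactly supported polynomial functional $G$ is local if its gradient is
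smooth and $\partial_\psi\partial_{\psi'}G=0$ whenever $\psi$ and $\psi'$ have
disjoint supports.
\end{lemma}

\begin{proof}
We may take $G$ homogeneous of degree $k\ge1$. Its graded symmetric kernel is
supported on the thin diagonal, so it is a finite sum of transverse derivatives
of distributions on that diagonal \cite[Theorem 2.3.5]{Hor}. In a chart, the
polarised gradient therefore has the form
$\sum_\alpha u_\alpha\,\partial^{\alpha_2}\Phi_2\cdots\partial^{\alpha_k}\Phi_k$
with distributions $u_\alpha$. Inserting coordinate monomials of increasing
degree shows inductively that every $u_\alpha$ is smooth. Hence
$G=\frac1k\langle G',\Phi\rangle$ is local.
\end{proof}

\begin{proposition}
There is a formal power series $\QME$ with local values that satisfies
\eqref{e:QME}.
\end{proposition}

\begin{proof}
The operator $Q_0$ is a linear vector field given by a differential operator.
So $\sigma$ is the pullback along an invertible differential operator $g$. It
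preserves pointwise and star products, supports, locality and smoothness of
gradients, and $\partial_\psi\sigma=\sigma\partial_{g\psi}$. Thus
$\hat\TT=\sigma\TT\sigma^{-1}$ also satisfies (T1)--(T4), with S-matrix
$\hat S=\sigma\circ S\circ\sigma^{-1}$.

It suffices to find a series $Z(W)=\sum_{n\ge1}Z_n(W,\dots,W)/n!$ with local
values such that $\hat S=S\circ Z$. Indeed, $Z$ is then the identity at
$\eps=0$, since $S$ is injective. So $Z(\sigma W)=W+\eps\,\QME(W)$ defines a
series satisfying \eqref{e:shift}, and hence \eqref{e:QME}.

We construct graded symmetric maps $Z_n$ inductively, with two properties:
\begin{enumerate}[label=(\alph*)]
\item $\partial_\psi Z_n(F_1,\dots,F_n)
=\sum_j\pm Z_n(F_1,\dots,\partial_\psi F_j,\dots,F_n)$;
\item $Z_n$ vanishes if two of its arguments have disjoint supports.
\end{enumerate}
Start with $Z_1=\TT^{-1}\hat\TT|_{\Fcal_\loc}$. Let $n\ge2$, let $Z_{<n}$ be
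the sum of the terms already found, and suppose that $\hat S$ and
$S\circ Z_{<n}$ agree below order $n$. Let $r$ be the $n$th derivative of their
difference at $0$. By (T3) and induction, $r$ satisfies (a).

We check (b) for $r$. The series $Z_{<n}$ does not enlarge supports, by (a),
and is additive on functionals with disjoint supports, by (b). So
$S\circ Z_{<n}$ satisfies (T2), as does $\hat S$. Comparing order $n$, we find
that $r(F_1,\dots,F_n)=0$ whenever the arguments split into two nonempty
groups, with each member of the first $\succ$ each member of the second.

Now let two of the $F_j$ have disjoint supports. In any tuple
$(x_1,\dots,x_n)\in\prod_j\supp F_j$ the points are not all equal. Choose a
causally maximal one. The points equal to it lie outside the causal past of the
others. As the causal relation is closed, this splitting persists near the
tuple. Next, the formula
$F_j(\Phi)=F_j(0)+\int_0^1\langle F_j'(s\Phi),\Phi\rangle\,ds$ writes $F_j$ as
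a constant, which has empty support, plus the integral of a local density
supported in $\supp F_j$. By compactness, inserting a fine enough partition of
unity in these densities turns $r(F_1,\dots,F_n)$ into a finite sum of terms
whose arguments split as above. So it vanishes.

Finally, let $\psi$ and $\psi'$ have disjoint supports, and expand
$\partial_\psi\partial_{\psi'}r(F_1,\dots,F_n)$ by (a). Each term has either an
argument $\partial_\psi\partial_{\psi'}F_j=0$, or two arguments
$\partial_\psi F_j$ and $\partial_{\psi'}F_l$ with disjoint supports. So the sum
is zero, and $r$ has local values by (T4) and Lemma~\ref{lem:local}. Then
$Z_n=\kappa^{-1}\TT^{-1}r$ has local values, satisfies (a) and (b), and removes
the difference at order $n$.
\end{proof}

\end{document}
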